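\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\Inf}{\operatorname{I}}
\newcommand{\htop}{h_{\operatorname{top}}}
\numberwithin{equation}{section}

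\begin{document}

\title{Intrinsic ergodicity for random substitution systems without recognisability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every primitive compatible random substitution subshift has a unique measure of maximal entropy, and a unique equilibrium state for every H\"older potential. This includes the random Fibonacci subshift. More generally, we remove the recognisability hypothesis from the classification of measures of maximal entropy due to Gohlke and Mitchell. For every primitive, geometrically compatible random substitution, the equilibrium states of a H\"older potential are exactly the measures that are conformal under exchanges of inflation words. On an alphabet of $k$ letters, at most $k-1$ of them are ergodic, and this bound is sharp for every $k\geqslant 2$. Uniqueness holds if and only if the mean word frequencies in long inflation words become independent of the initial letter.
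\end{abstract}

\maketitle

\section{Introduction}

A \emph{random substitution} assigns to each letter of a finite alphabet a finite set of words, and acts on a word by choosing an image separately for each of its letters. The first example to be studied in the theory of quasicrystals was the \emph{random Fibonacci substitution} $a\mapsto\{ab,ba\}$, $b\mapsto\{a\}$ of Godr\`eche and Luck \cite{GL}. The subshifts generated in this way retain a hierarchical structure, but usually have positive entropy and many ergodic measures \cite{GS,RS}. Their topological entropy can often be computed by counting \emph{inflation words}, the words obtained by iterating the rule on one letter \cite{BLS,Gohlke,GM,Mitchell}.

A system with exactly one measure of maximal entropy (MME) is called \emph{intrinsically ergodic}. Classical examples are irreducible shifts of finite type \cite{Parry} and subshifts with specification or suitable weakenings of it \cite{Bowen,CT}. The Dyck shift has two ergodic MMEs \cite{Krieger} and is generated by a primitive random substitution \cite{GS}, so primitivity alone does not give uniqueness. Moreover, the usual methods based on specification do not apply to random substitutions in general \cite{GMRS}.

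The known general results rely on \emph{recognisability}, which requires every point of the subshift to have only one decomposition into inflation words. Gohlke, Mitchell, Rust and Samuel \cite{GMRS} proved intrinsic ergodicity for a class of recognisable random substitutions of constant length. The closest work to ours is that of Gohlke and Mitchell \cite{GM}, who treat primitive, geometrically compatible and recognisable random substitutions. They show that the MMEs of the associated tiling space are the measures invariant under the shuffle group of Fokkink, Rust and Salo \cite{FRS}, which they call \emph{uniformity measures}. They characterise uniqueness by the ergodicity of a Markov chain, deduce it in the compatible and binary cases, and give an example where it fails.

Recognisability is a substantial restriction. It fails for the random Fibonacci substitution, where $aba$ is an image of both $ab$ and $ba$, and for the \emph{random period doubling substitution} $a\mapsto\{ab,ba\}$, $b\mapsto\{aa\}$. To our knowledge, intrinsic ergodicity was open for both.

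In this work, we dispense with recognisability. Our first result identifies the MMEs with the uniformity measures for all primitive, geometrically compatible random substitutions. The shuffle group need not exist in this setting, so we formulate uniformity through local exchanges of words. We work with arbitrary H\"older potentials. This covers the MMEs of the tiling space and those of the subshift, which can differ. Our second result describes the set of equilibrium states through inflation words, gives a criterion for uniqueness, and determines the largest possible number of ergodic equilibrium states. A consequence is that \emph{every} primitive compatible random substitution is intrinsically ergodic.

The main observation is that, given the past of a typical sequence, the next few inflation words carry only a bounded amount of information about the decomposition, uniformly in the level. We use this twice. First, it shows that a local exchange of words is either singular or has the Radon--Nikodym derivative prescribed by the potential. Second, it shows that the rearrangements permitted by a single decomposition fill a definite proportion of the conditional measure on a large window. The ergodic theorem then forces most inflation words of a given type to be typical for the measure. To exclude singular exchanges, we adapt the replacement argument of Garc\'ia-Ramos and Pavlov \cite{GRP}, which belongs to the circle of ideas around the Lanford--Ruelle theorem \cite{Hedges,LR,Meyerovitch}. Those results do not apply directly, since our exchanges are legal only in certain contexts.

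Geometric compatibility cannot be dropped from the classification (Example~\ref{EX:dyck}). For arbitrary primitive random substitutions we prove that equilibrium states are fully supported, but we do not know whether only finitely many of them are ergodic.

\subsection*{Outline}
Section~\ref{SEC:prelim} fixes notation and Section~\ref{SEC:main} states the results. In Section~\ref{SEC:partition} we estimate partition functions and show that uniformity measures are equilibrium states. The converse rests on Sections~\ref{SEC:replacement} and~\ref{SEC:conformal}. Section~\ref{SEC:concentration} contains the concentration result, completes the proofs and gives examples.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Symbolic notation}
Let $\mc A$ be a finite alphabet with $\#\mc A\geqslant2$, and let $S$ be the left shift on $\mc A^\Z$. We write $|w|$ for the length of a word $w$ and $|w|_z$ for the number of occurrences of the word $z$ in $w$. For $x\in\mc A^\Z$, put $x_{[i,j)}=x_i\cdots x_{j-1}$ and $x_{<0}=(x_i)_{i<0}$. Cylinders $[w]=\{x:x_{[0,|w|)}=w\}$ are taken in the full shift, and measures on a subshift are regarded as measures on $\mc A^\Z$, with the weak topology. We write $\mu(w\,|\,x_{<0})$ for a fixed regular version of the conditional probability of $[w]$ given the past. The invariant probability measure on the orbit of the periodic point $w^\Z$ is denoted by $\mu_w$.

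\subsection{Random substitutions}
A \emph{random substitution} $\vartheta$ assigns to each $a\in\mc A$ a non-empty finite set $\vartheta(a)$ of non-empty words. For a word $t$, we let $\vartheta(t)$ be the set of concatenations $\vartheta(t_1)\cdots\vartheta(t_{|t|})$, and we iterate by taking unions. The elements of $\vartheta^n(a)$ are the \emph{level-$n$ inflation words of type $a$}, and subwords of inflation words are \emph{legal}. The subshift $X=X_\vartheta$ consists of the sequences all of whose subwords are legal, and $\mc M$ is its set of invariant probability measures.

We always assume that $\vartheta$ is \emph{primitive}: there is $n_0$ such that each set $\vartheta^{n_0}(a)$ contains a word in which all letters occur. Then every legal word occurs in a point of $X$.

We call $\vartheta$ \emph{geometrically compatible} if there are $\lambda>1$ and tile lengths $L_a>0$ such that the \emph{geometric length} $L(w)=\sum_aL_a|w|_a$ satisfies $L(w)=\lambda L_a$ for all $w\in\vartheta(a)$. This holds if all images have the same length. It also holds if $\vartheta$ is \emph{compatible}, meaning that for each $a$ the words in $\vartheta(a)$ are permutations of one another. The \emph{geometric hull} $Y_\vartheta$ is the suspension flow over $X$ with roof function $x\mapsto L_{x_0}$.

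Suppose that $\vartheta$ is geometrically compatible. With $\kappa=L_{\max}/L_{\min}$, the least and greatest lengths $\ell_n$ and $\ell_n^+$ of level-$n$ inflation words satisfy
\[
\lambda^n/\kappa\leqslant\ell_n\leqslant\ell_n^+\leqslant\kappa\lambda^n .
\]
All words in $\vartheta^n(t)$ have the same geometric length, so none is a proper prefix of another. We call this the \emph{prefix property}. It implies that concatenation is a bijection from $\prod_j\vartheta^n(t_j)$ to $\vartheta^n(t)$.

\subsection{Potentials and equilibrium states}
A \emph{potential} is a H\"older continuous function $\varphi\colon X\to\R$, which we extend to a H\"older function on $\mc A^\Z$. Subtracting a constant, we always assume that
\[
\sup_{\mu\in\mc M}\bigl(h_\mu+\mu(\varphi)\bigr)=0 .
\]
The set $\mc E$ of maximisers, or \emph{equilibrium states}, is non-empty, compact and convex. Almost all ergodic components of an equilibrium state are equilibrium states \cite{Walters}. The equilibrium states of $\varphi_X=-\htop(X)$ are the MMEs of $X$. By Abramov's formula, those of $\varphi_Y(x)=-\htop(Y_\vartheta)L_{x_0}$ correspond bijectively to the MMEs of $Y_\vartheta$.

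Let $S_m\varphi=\sum_{0\leqslant i<m}\varphi\circ S^i$ and $\Phi(w)=\max_{[w]}S_{|w|}\varphi$. There is a constant $C_\varphi$ such that
\begin{equation}\label{EQ:additive}
0\leqslant\Phi(w)-S_{|w|}\varphi\leqslant C_\varphi\ \text{ on }[w],
\qquad
0\leqslant\sum_{j=1}^m\Phi(w_j)-\Phi(w_1\cdots w_m)\leqslant mC_\varphi
\end{equation}
for all words $w,w_1,\dots,w_m$. By the variational principle,
\begin{equation}\label{EQ:pressure}
\Lambda_m:=\sum_{w\text{ legal},\ |w|=m}e^{\Phi(w)}=e^{o(m)} .
\end{equation}
The letter $C$ denotes constants that depend only on $\vartheta$ and $\varphi$, and may change from line to line.

\subsection{Measures along inflation words}
Define a probability distribution $U_{n,a}$ on $\vartheta^n(a)$ by
\[
U_{n,a}(w)=\frac{e^{\Phi(w)}}{Z_n(a)},\qquad Z_n(a)=\sum_{w\in\vartheta^n(a)}e^{\Phi(w)} .
\]
For $\varphi=\varphi_Y$ this is the uniform distribution. Its mean word frequencies are recorded by
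\[
\overline\mu_{n,a}=\frac{\sum_wU_{n,a}(w)\,|w|\,\mu_w}{\sum_wU_{n,a}(w)\,|w|}.
\]
For any distribution $U$ on words, $U[p]$ denotes the probability of having the prefix $p$.

\subsection{Parsings and lifts}
A \emph{level-$n$ parsing} of $x$ is a sequence $\omega\in(\mc A\cup\{*\})^\Z$ with the following properties. The positions at which $\omega$ differs from $*$ form a bi-infinite sequence
\[
\cdots<i_{-1}<0\leqslant i_0<i_1<\cdots,
\]
the \emph{types} $a_j=\omega_{i_j}$ form a point of $X$, and the \emph{supertiles} $w_j=x_{[i_j,i_{j+1})}$ satisfy $w_j\in\vartheta^n(a_j)$. The pairs $(x,\omega)$ form a subshift $X_n$, whose first coordinates lie in $X$. Every sufficiently long legal word is a subword of an element of $\vartheta^n(t)$ with $t$ legal, so by compactness $X_n\to X$ is onto. Hence every $\mu\in\mc M$ has a \emph{level-$n$ lift}, that is, an invariant probability measure $\hat\mu$ on $X_n$ that projects to $\mu$.

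Given a lift, put $d=\hat\mu(i_0=0)$ and $\eta=\hat\mu(\,\cdot\,|\,i_0=0)$, and note that $1/\ell_n^+\leqslant d\leqslant1/\ell_n$. Under $\eta$, the process $(a_j,w_j)_{j\in\Z}$ is stationary. Its entropy is denoted by $h_\eta$, and the law $\nu\in\mc M$ of $(a_j)_{j\in\Z}$ is the \emph{type measure} of the lift. The formulas of Abramov and Kac read
\[
h_{\hat\mu}=d\,h_\eta,\qquad \int f\dd\hat\mu=d\;\E_\eta\sum_{0\leqslant i<|w_0|}f\circ S^i .
\]

\subsection{Shuffles and uniformity measures}
For words $u,v$, let $\tau_{u,v}\colon[u]\to[v]$ be the map $x_{<0}.uy\mapsto x_{<0}.vy$. For $\mu\in\mc M$, let $\rho_{u,v}$ be the density with respect to $\mu$ of the absolutely continuous part of the measure $E\mapsto\mu(\tau_{u,v}E)$ on $[u]$. By martingale convergence, for $\mu$-almost every $x=x_{<0}.uy$,
\begin{equation}\label{EQ:rho}
\rho_{u,v}(x)=\lim_{j\to\infty}\rho^j_{u,v}(x),\qquad
\rho^j_{u,v}(x)=\frac{\mu(v\,y_{[0,j)}\,|\,x_{<0})}{\mu(u\,y_{[0,j)}\,|\,x_{<0})}.
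\end{equation}
The corresponding change of energy is $\Delta_{u,v}=\lim_{i,j\to\infty}\Delta_{u,v}^{i,j}$, where
\[
\Delta^{i,j}_{u,v}(x)=\sum_{k=-i}^{|v|+j-1}\varphi(S^k\tau_{u,v}x)-\sum_{k=-i}^{|u|+j-1}\varphi(S^kx).
\]
By H\"older continuity this limit is uniform, and after enlarging $C_\varphi$ we have, for all $u$ and $v$,
\begin{equation}\label{EQ:Delta}
|\Delta_{u,v}-\Phi(v)+\Phi(u)|\leqslant C_\varphi .
\end{equation}
For a legal word $t$ and $u\in\vartheta^n(t)$, let
\[
F_{t,u}=\{(x,\omega)\in X_n: i_0=0,\ a_0\cdots a_{|t|-1}=t,\ w_0\cdots w_{|t|-1}=u\}.
\]
On this set, $u$ can be replaced by any $v\in\vartheta^n(t)$ without leaving $X$.

\begin{definition}\label{DEF:uniformity}
A measure $\mu\in\mc M$ is \emph{conformal along} a level-$n$ lift $\hat\mu$ if, for all legal $t$ and all $u,v\in\vartheta^n(t)$,
\[
\rho_{u,v}(x)=e^{\Delta_{u,v}(x)}\qquad\text{for $\hat\mu$-almost every }(x,\omega)\in F_{t,u}.
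\]
It is a \emph{uniformity measure for $\varphi$} if, for every $n$, it is conformal along some level-$n$ lift.
\end{definition}

\begin{remark}
For $\varphi=\varphi_Y$ the condition is simply $\rho_{u,v}=1$. If $\vartheta$ is also recognisable, then $X_n\to X$ is a conjugacy and $\tau_{u,v}$ maps $F_{t,u}$ onto $F_{t,v}$. The definition then says that $\mu(F_{t,u})$ never depends on $u\in\vartheta^n(t)$. By \cite[Section~8]{GM}, this recovers the uniformity measures of Gohlke and Mitchell.
\end{remark}

\subsection{Conditional and relative entropy}
We write $\Ent$ for entropy, $\Inf$ for mutual information and $D(P\|P')=\E_P\log(\mathrm dP/\mathrm dP')$ for relative entropy; see \cite{CoverThomas}. Relative entropy does not increase on passing to a coarser partition. In particular, for every event $B$,
\begin{equation}\label{EQ:event}
D(P\|P')\geqslant-P(B)\log P'(B)-\log2 .
\end{equation}
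Since $|\log s|\leqslant\log s+2/s$ for $s>0$, we also have
\begin{equation}\label{EQ:abs}
\E_P\,|\log(\mathrm dP/\mathrm dP')|\leqslant D(P\|P')+2 .
\end{equation}

\section{Main results}\label{SEC:main}

Our first result is the classification. The case in which $\vartheta$ is recognisable and $\varphi=\varphi_Y$ is \cite[Theorem~C]{GM}.

\begin{itheorem}\label{THM:A}
Let $\vartheta$ be primitive and geometrically compatible, and let $\varphi$ be a potential. For $\mu\in\mc M$, the following are equivalent.
\begin{enumerate}
\item $\mu$ is an equilibrium state for $\varphi$.
\item $\mu$ is conformal along all of its lifts, of all levels.
\item $\mu$ is a uniformity measure for $\varphi$.
\end{enumerate}
\end{itheorem}

The second result describes the set of all equilibrium states. Its last part takes the place of the Markov chain criterion of \cite[Theorem~D]{GM}; see Remark~\ref{REM:chain}.

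\begin{itheorem}\label{THM:B}
Let $\vartheta$ be primitive and geometrically compatible, and let $\varphi$ be a potential.
\begin{enumerate}
\item There are at most $\#\mc A-1$ ergodic equilibrium states.
\item The convex hull of $\{\overline\mu_{n,a}:a\in\mc A\}$ converges to $\mc E$ in the Hausdorff metric as $n\to\infty$.
\item The equilibrium state is unique if and only if $\overline\mu_{n,a}[z]-\overline\mu_{n,b}[z]\to0$ for all $a,b\in\mc A$ and all words $z$.
\end{enumerate}
\end{itheorem}

For every size of alphabet, the bound in (1) is attained by the MMEs of a random substitution of constant length (Example~\ref{EX:sharp}). In the most studied cases, however, uniqueness always holds.

\begin{itheorem}\label{THM:C}
Let $\vartheta$ be a primitive random substitution that satisfies one of the following.
\begin{enumerate}
\item $\vartheta$ is compatible.
\item $\vartheta$ is geometrically compatible and some letter occurs in all sufficiently long legal words.
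\item $\vartheta$ is geometrically compatible and $\#\mc A=2$.
\end{enumerate}
Then every H\"older potential has a unique equilibrium state, equal to $\lim_n\overline\mu_{n,a}$ for each $a\in\mc A$. In particular, $X_\vartheta$ and $Y_\vartheta$ are intrinsically ergodic.
\end{itheorem}

Thus the random Fibonacci and random period doubling subshifts are intrinsically ergodic. Our last result needs no geometric hypothesis.

\begin{itheorem}\label{THM:D}
For every primitive random substitution, all equilibrium states of H\"older potentials have full support in $X_\vartheta$.
\end{itheorem}

From now on, $\vartheta$ is geometrically compatible, except in Section~\ref{SEC:replacement} and Example~\ref{EX:dyck}.

\section{Partition functions}\label{SEC:partition}

Part (3) of the next lemma is a weighted form of \cite[Theorem~A]{GM}, and the averaging step in its proof comes from there.

\begin{lemma}\label{LEM:Z}
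\begin{enumerate}
\item For all $n$ and all $\nu\in\mc M$, we have $\sum_a\nu[a]\log Z_n(a)\leqslant C_\varphi$.
\item If $\nu$ is the type measure of a level-$n$ lift of some $\mu\in\mc E$, then $\sum_a\nu[a]\log Z_n(a)\geqslant-\log\#\mc A$.
\item For every $a\in\mc A$, we have $\lambda^{-n}\log Z_n(a)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t$ is legal of length $m$, the prefix property, \eqref{EQ:additive} and \eqref{EQ:pressure} give
\begin{equation}\label{EQ:product}
\prod_{j=1}^mZ_n(t_j)\leqslant e^{mC_\varphi}\sum_{w\in\vartheta^n(t)}e^{\Phi(w)}\leqslant e^{mC_\varphi}\sum_{k\leqslant m\ell_n^+}\Lambda_k=e^{mC_\varphi+o(m)} .
\end{equation}
Take logarithms, average over $t$ with weights $\nu[t]$, divide by $m$ and let $m\to\infty$.

(2) By the formulas of Abramov and Kac,
\[
0=\frac{h_\mu+\mu(\varphi)}d\leqslant h_\eta+\E_\eta\Phi(w_0)\leqslant\log\#\mc A+\Ent_\eta(w_0\,|\,a_0)+\E_\eta\Phi(w_0).
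\]
By Jensen's inequality, the last two terms add up to at most $\sum_a\nu[a]\log Z_n(a)$.

(3) The numbers $z_n(a)=\log Z_n(a)/(\lambda^nL_a)$ are bounded. By \eqref{EQ:pressure} and (2), we have $\max_az_n(a)\to0$. Choose $t\in\vartheta^{n_0}(a)$ containing every letter. Since $\vartheta^n(t)\subset\vartheta^{n+n_0}(a)$, the first inequality in \eqref{EQ:product} gives
\[
z_{n+n_0}(a)\geqslant\sum_j\frac{L_{t_j}}{L(t)}z_n(t_j)-o(1)\geqslant\theta\max_bz_n(b)+(1-\theta)\min_bz_n(b)-o(1),
\]
where $\theta=1/(\kappa\lambda^{n_0})$. Hence $z=\liminf_n\min_bz_n(b)$ satisfies $z\geqslant(1-\theta)z$, so $z\geqslant0$.
\end{proof}

\begin{lemma}\label{LEM:accumulation}
For each $a\in\mc A$, every accumulation point of $(\overline\mu_{n,a})_n$ belongs to $\mc E$.
\end{lemma}

\begin{proof}
Let $w$ have law $U_{n,a}$, and let $\xi_n$ be the invariant measure on $\mc A^\Z$ obtained by concatenating independent copies of $w$. The cut points have density $d=1/\E|w|\leqslant\kappa\lambda^{-n}$. With the cut points marked, this process has entropy $d\Ent(w)$, and forgetting them costs at most the binary entropy of $d$. Since $\Ent(w)+\E\Phi(w)=\log Z_n(a)$, Lemma~\ref{LEM:Z}(3) gives
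\[
h_{\xi_n}+\xi_n(\varphi)\geqslant d\,(\log Z_n(a)-C_\varphi)-o(1)=o(1).
\]
Both $\xi_n[z]$ and $\overline\mu_{n,a}[z]$ are within $d|z|$ of $d\,\E|w|_z$, which vanishes if $z$ is not legal. The two sequences therefore have the same accumulation points, and these lie in $\mc M$. The claim follows from the upper semi-continuity of entropy on the full shift.
\end{proof}

\begin{prop}\label{PROP:sufficient}
Every uniformity measure for $\varphi$ is an equilibrium state.
\end{prop}

\begin{proof}
Let $\mu$ be conformal along the level-$n$ lift $\hat\mu$. Let $t$ be legal of length $m$, and let $u=u_1\cdots u_m$ with $u_j\in\vartheta^n(t_j)$. For $v\in\vartheta^n(t)$, it follows from \eqref{EQ:Delta} that
\[
\mu[v]\geqslant\int_{[u]}\rho_{u,v}\dd\mu\geqslant e^{\Phi(v)-\Phi(u)-C_\varphi}\,\hat\mu(F_{t,u}).
\]
The cylinders $[v]$ are disjoint. Summing over $v$ and using \eqref{EQ:additive}, we obtain
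\[
\hat\mu(F_{t,u})\leqslant e^{(m+1)C_\varphi}\prod_{j=1}^mU_{n,t_j}(u_j).
\]
The sets $F_{t,u}$ are the cylinders of the process $(a_j,w_j)$, so $h_\eta\geqslant\E_\eta[\log Z_n(a_0)-\Phi(w_0)]-C_\varphi$. Moreover, $h_\mu\geqslant d\,h_\eta-\Ent_{\hat\mu}(\omega_0)$ and $\mu(\varphi)\geqslant d\,(\E_\eta\Phi(w_0)-C_\varphi)$. Therefore
\[
h_\mu+\mu(\varphi)\geqslant d\,\bigl(\min_a\log Z_n(a)-2C_\varphi\bigr)-\Ent_{\hat\mu}(\omega_0).
\]
Since $\hat\mu(\omega_0\neq*)=d\leqslant\kappa\lambda^{-n}$, the right-hand side tends to zero by Lemma~\ref{LEM:Z}(3).
\end{proof}

\section{A replacement inequality}\label{SEC:replacement}

In this section, $\vartheta$ is only assumed to be primitive. The counting argument is modelled on \cite{GRP}.

\begin{prop}\label{PROP:replacement}
Let $\hat\mu$ be a level-$n$ lift of $\mu\in\mc E$, let $t$ be legal and let $u,v\in\vartheta^n(t)$. Put $c=e^{\Phi(v)-\Phi(u)-2C_\varphi}$. Then, for every Borel set $E\subset[u]$,
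\[
\mu(\tau_{u,v}E)\geqslant c\,\hat\mu(F_{t,u}\cap\{x\in E\}).
\]
In particular, $\rho_{u,v}>0$ holds $\hat\mu$-almost everywhere on $F_{t,u}$.
\end{prop}

\begin{proof}
Almost all ergodic components of $\hat\mu$ project to equilibrium states, so we may assume that $\hat\mu$ is ergodic. It suffices to treat the cylinder $E$ on which $u$ is preceded by a word $p$ and followed by a word $s$. Put
\[
F=F_{t,u}\cap\{x\in E\},\qquad\alpha=\hat\mu(F),\qquad\beta=\mu[pvs],\qquad K=|pus|+|pvs|.
\]
We must show that $\beta\geqslant c\alpha$, and may assume that $\alpha>0$.

By the ergodic theorem, the Shannon--McMillan--Breiman theorem and the identity $h_\mu+\mu(\varphi)=0$, there are sets $G_N\subset\mc A^N$ with $\sum_{w\in G_N}e^{\Phi(w)}\geqslant e^{-o(N)}$ and the following properties. Each $w\in G_N$ satisfies $|w|_{pvs}\leqslant\beta N+o(N)$. Further, $w=x_{[0,N)}$ for some $(x,\omega)\in X_n$ such that $S^i(x,\omega)\in F$ for at least $\alpha N-o(N)$ indices $i\in[K,N-K]$. Fix one such pair for each $w$.

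Let $0<\varepsilon<\alpha/(3K)$ and $m=\lfloor\varepsilon N\rfloor$. For each $w\in G_N$, there are at least $(\alpha N-3Km-o(N))^m/m!$ ways to select $m$ of these indices with mutual distances greater than $K$. Replace $u$ by $v$ at the selected places. All replacements respect the same parsing, so the resulting word $w'$ is legal. It has length $N'=N+m(|v|-|u|)$, and \eqref{EQ:additive} gives $e^{\Phi(w')}\geqslant e^{\Phi(w)-C_\varphi}c^m$.

Each replacement produces an occurrence of $pvs$ in $w'$, and $|w'|_{pvs}\leqslant\beta N+2Km+o(N)$. Both $w$ and the selection can be recovered from $w'$ and the $m$ occurrences so produced. Hence each $w'$ arises at most $(\beta N+2Km+o(N))^m/m!$ times, and
\[
\Lambda_{N'}\geqslant e^{-o(N)}\left(c\,\frac{\alpha-3K\varepsilon-o(1)}{\beta+2K\varepsilon+o(1)}\right)^{m}.
\]
By \eqref{EQ:pressure}, this forces $c(\alpha-3K\varepsilon)\leqslant\beta+2K\varepsilon$. Letting $\varepsilon\to0$ proves the inequality. It implies that $\rho_{u,v}(x)\geqslant c\,\hat\mu(F_{t,u}\,|\,x)$, which is positive almost everywhere on $F_{t,u}$.
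\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:D}]
Let $\mu\in\mc E$ and let $z$ be legal. By primitivity, there is $n$ such that each set $\vartheta^n(a)$ has an element containing $z$. Take a level-$n$ lift and $a,u$ with $\hat\mu(F_{a,u})>0$. By Proposition~\ref{PROP:replacement}, we have $\mu[v]>0$ for all $v\in\vartheta^n(a)$, and so $\mu[z]>0$.
\end{proof}

\section{Conformality of equilibrium states}\label{SEC:conformal}

\subsection{The information in a parsing}
Fix $r=\lceil3\kappa^2\rceil$ and put $N=r\ell_n$, so that $N\geqslant3\kappa\lambda^n$. On $X_n$, define
\[
\gamma=(i_{-1},a_{-1},a_0,\dots,a_{r-1}),\qquad p=x_{[i_{-1},0)} .
\]
The pair $(x_{<0},\gamma)$ determines $p$. By geometric compatibility, it also determines the geometric positions
\begin{equation}\label{EQ:positions}
T_j:=L(x_{[0,i_j)})=\lambda^nL(a_{-1}a_0\cdots a_{j-1})-L(p),\qquad0\leqslant j\leqslant r,
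\end{equation}
of the next cut points.

\begin{lemma}\label{LEM:information}
For every level-$n$ lift of a measure $\mu\in\mc M$, we have $\Inf(x_{[0,N)};\gamma\,|\,x_{<0})\leqslant r\log\#\mc A$.
\end{lemma}

\begin{proof}
Since $i_r\geqslant N$, equation \eqref{EQ:positions} shows that $\omega_{[0,N)}$ is determined by $x_{<0}$, $\gamma$ and $x_{[0,N)}$. Given $\omega_{<0}$, the variable $\gamma$ takes at most $(\#\mc A)^r$ values. Hence
\[
Nh_\mu\leqslant Nh_{\hat\mu}=\Ent(x_{[0,N)},\omega_{[0,N)}\,|\,x_{<0},\omega_{<0})\leqslant r\log\#\mc A+\Ent(x_{[0,N)}\,|\,x_{<0},\gamma).
\]
It remains to note that $Nh_\mu=\Ent(x_{[0,N)}\,|\,x_{<0})$.
\end{proof}

\subsection{Bounded fluctuations}
For $T>0$, let $V_T(x)$ be the longest word $x_{[0,j)}$ of geometric length at most $T$. We show that, on arbitrarily long windows and with a definite probability, the conditional measure agrees with a suitably normalised Boltzmann weight up to a bounded factor.

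\begin{lemma}\label{LEM:flat}
Let $\mu\in\mc E$. There are $K,c_0>0$ with the following property. For every $n$, there are real-valued Borel functions $T\geqslant\lambda^nL_{\min}$ and $\zeta$ of $x_{<0}$ such that
\[
f(x)=\log\mu(V_T(x)\,|\,x_{<0})-S_{|V_T(x)|}\varphi(x)-\zeta
\]
satisfies $\mu(|f|\leqslant K)\geqslant c_0$.
\end{lemma}

\begin{proof}
Take expectations with respect to a level-$n$ lift $\hat\mu$. We compare three distributions on $\mc A^N$, each determined by $(x_{<0},\gamma)$. Let $q$ be the law of $x_{[0,N)}$ given $x_{<0}$, and let $\hat q$ be its law given $(x_{<0},\gamma)$. To define $\tilde q$, sample independent words from $U_{n,a_{-1}},\dots,U_{n,a_{r-1}}$, with the first conditioned to have the prefix $p$. Concatenate them, and let $\tilde q$ be the law of the $N$ letters that follow $p$.

Lemma~\ref{LEM:information} says that $\E D(\hat q\|q)\leqslant C$. We claim that also $\E D(\hat q\|\tilde q)\leqslant C$. If the supertile covering position $0$ has type $a$, and $p'$ is its possibly empty part to the left of that position, put
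\[
g(x,\omega)=U_{n,a}[p'x_0]\,/\,U_{n,a}[p'].
\]
By the prefix property, $\tilde q(x_{[0,N)})=\prod_{0\leqslant i<N}g(S^i(x,\omega))$, and the product of $g$ along a supertile $w$ of type $a$ is $U_{n,a}(w)$. Kac's formula and Lemma~\ref{LEM:Z}(1) give
\[
\E[-\log g]=d\,\E_\eta[\log Z_n(a_0)-\Phi(w_0)]\leqslant dC_\varphi-\mu(\varphi)=dC_\varphi+h_\mu .
\]
Since $Nd\leqslant r$, the claim follows:
\[
\E D(\hat q\|\tilde q)\leqslant rC_\varphi+Nh_\mu-\Ent(x_{[0,N)}\,|\,x_{<0},\gamma)\leqslant rC_\varphi+r\log\#\mc A .
\]

Let $W=x_{[0,i_1)}$, so that $L(W)=T_1\geqslant\lambda^nL_{\min}$ and $|W|\leqslant N$. Partition $\mc A^N$ according to the prefix of geometric length $T_1$, with one more class for the words that have no such prefix. Applying \eqref{EQ:abs} on this partition to the pairs $(\hat q,q)$ and $(\hat q,\tilde q)$, we find
\[
\E\,\bigl|\log q[W]-\log\tilde q[W]\bigr|\leqslant C .
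\]
Now $pW=w_{-1}w_0$ and $\tilde q[W]=U_{n,a_{-1}}(w_{-1})\,U_{n,a_0}(w_0)/U_{n,a_{-1}}[p]$. Thus \eqref{EQ:additive} gives
\[
|\log\tilde q[W]-\Phi(W)-\zeta|\leqslant2C_\varphi,\qquad
\zeta:=\Phi(p)-\log\bigl(Z_n(a_{-1})Z_n(a_0)U_{n,a_{-1}}[p]\bigr).
\]
Here $\zeta$ depends only on $(x_{<0},\gamma)$. Let $B=B(x_{<0},\gamma)$ be the set of words in $\mc A^N$ that have a prefix $w$ with
\[
L(w)=T_1\quad\text{and}\quad|\log q[w]-\Phi(w)-\zeta|\leqslant K'.
\]
By Markov's inequality, $\E\hat q(B)\geqslant1/2$ for some $K'$ independent of $n$.

Consider the two joint laws of $(x_{<0},\gamma)$ and a word drawn from $\hat q$ or from $q$, respectively. Their relative entropy is $\E D(\hat q\|q)\leqslant C$. By \eqref{EQ:event}, we have $\E q(B)\geqslant c_0$ for some $c_0>0$ independent of $n$. For each $x_{<0}$, choose, among the finitely many values of $\gamma$ with positive conditional probability, the first that maximises $q(B)$. This turns $T=T_1$ and $\zeta$ into functions of $x_{<0}$, and $\mu(x_{[0,N)}\in B)\geqslant c_0$. On this event, $|f|\leqslant K:=K'+C_\varphi$.
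\end{proof}

\subsection{A dichotomy for local exchanges}
An exchange with the wrong derivative could be performed at many places in the window. This would spread out the distribution of $f$, contrary to Lemma~\ref{LEM:flat}.

\begin{prop}\label{PROP:dichotomy}
Let $\mu\in\mc E$ be ergodic and let $u,v$ be words with $L(u)=L(v)$. Then $\rho_{u,v}(x)\in\{0,e^{\Delta_{u,v}(x)}\}$ for $\mu$-almost every $x\in[u]$.
\end{prop}

\begin{proof}
We drop the subscripts $u,v$. Suppose that $\rho>e^\Delta$ on a set of positive measure. By \eqref{EQ:rho}, there are $\delta>0$, $m\in\N$ and a set $E\subset[u]$ of positive measure on which $\rho>0$ and
\[
\log\rho^j-\Delta^{i,j}\geqslant\delta\qquad\text{for all }i,j\geqslant m .
\]
After removing a null set that carries the singular part, we may assume that $\mu\circ\tau=\rho\mu$ on $E$. The functions $1_{\tau E}$ and $1_E\rho$ then have the same integral $\beta>0$.

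Take $n$ large, let $f$ be as in Lemma~\ref{LEM:flat}, and let $J_n$ be the set of integers $i$ with $m\leqslant i\leqslant\lambda^n/\kappa-|u|-m$. For $i\in J_n$ and $x\in S^{-i}E$, we have $V_T(x)=x_{[0,i)}us$ for a word $s$ of length $j\geqslant m$. The point $\tau_ix:=S^{-i}\tau S^ix$ has the same past as $x$, and hence the same $T$ and $\zeta$. Since $L(u)=L(v)$, it satisfies $V_T(\tau_ix)=x_{[0,i)}vs$. By the chain rule for conditional probabilities, almost everywhere on $S^{-i}E$,
\[
f(\tau_ix)-f(x)=\log\rho^j(S^ix)-\Delta^{i,j}(S^ix)\geqslant\delta .
\]
A change of variables therefore gives, for every $\theta\in\R$,
\[
\int_{\{f\geqslant\theta+\delta\}}1_{\tau E}\circ S^i\dd\mu\geqslant\int_{\{f\geqslant\theta\}}(1_E\rho)\circ S^i\dd\mu .
\]
Average over $i\in J_n$. By the ergodic theorem, the averages of both integrands converge to $\beta$ in $L^1(\mu)$ as $n\to\infty$. Hence $\mu(\theta\leqslant f<\theta+\delta)\to0$, uniformly in $\theta$. This contradicts $\mu(|f|\leqslant K)\geqslant c_0$.

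If $0<\rho<e^\Delta$ on a set of positive measure, the same argument applies to $-f$.
\end{proof}

Combining Propositions~\ref{PROP:replacement} and~\ref{PROP:dichotomy} gives the following.

\begin{corollary}\label{COR:conformal}
An ergodic equilibrium state is conformal along all of its lifts.
\end{corollary}

\section{Concentration and intrinsic ergodicity}\label{SEC:concentration}

\subsection{Typical inflation words}
We now show that if an ergodic equilibrium state uses a type with non-negligible frequency, then almost all inflation words of that type are typical for it.

\begin{prop}\label{PROP:concentration}
Let $\mu\in\mc E$ be ergodic, and for each $n$ let $\nu_n$ be the type measure of a level-$n$ lift of $\mu$. Then, for every neighbourhood $\mc O$ of $\mu$,
\[
\lim_{n\to\infty}\sum_{a\in\mc A}\nu_n[a]\;U_{n,a}\{w:\mu_w\notin\mc O\}=0 .
\]
\end{prop}

\begin{proof}
We work with the level-$n$ lift $\hat\mu$ and keep the notation $r,N,\gamma,p,T_j$ of Section~\ref{SEC:conformal}. Let $T=2\lambda^nL_{\max}$ and $V=V_T(x)$, and write $x=x_{<0}.Vy$. Since $T_1\leqslant T$, the supertile $w_0$ lies inside $V$. Let $\mc H$ be the $\sigma$-algebra generated by $x_{<0}$, $L(V)$ and $y$. Let $\mc H'\subset\mc H$ be generated by $x_{<0}$, $L(V)$ and $y_{[0,\ell_n^+)}$.

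As $|V|+\ell_n^+\leqslant3\kappa\lambda^n\leqslant N$, the pair $(V,y_{[0,\ell_n^+)})$ is a function of $x_{[0,N)}$. The chain rule and Lemma~\ref{LEM:information} give $\Inf(V;\gamma\,|\,\mc H')\leqslant C$, and so
\begin{equation}\label{EQ:two-sided}
\Ent(V\,|\,\mc H',\gamma)\geqslant\Ent(V\,|\,\mc H')-C\geqslant\Ent(V\,|\,\mc H)-C .
\end{equation}

\emph{Step 1: the rearrangements permitted by the parsing.}
Let $k\in\{1,\dots,r\}$ be minimal with $T_k\geqslant L(V)$. Put $t=a_{-1}\cdots a_{k-1}$ and write $w_{-1}\cdots w_{k-1}=pVs$. Then $s$ is the prefix of $y$ of geometric length $T_k-L(V)$, and $|s|<\ell_n^+$. Hence the set
\[
\mc C=\{v:pvs\in\vartheta^n(t)\}
\]
is determined by $\mc H'$ and $\gamma$. It contains $V$, and all its elements have geometric length $L(V)$.

The elements of $\mc C$ correspond bijectively to the tuples $(w'_{-1},\dots,w'_{k-1})$ with $w_j'\in\vartheta^n(a_j)$ such that $w'_{-1}$ has prefix $p$ and $w'_{k-1}$ has suffix $s$. There is no constraint on $w_0'$, because $s$ is empty if $k=1$. Let $\sigma$ be the probability distribution on $\mc C$ with weights proportional to $\prod_je^{\Phi(w_j')}$. Under $\sigma$, the word $w'_0$ has law $U_{n,a_0}$.

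\emph{Step 2: comparison with the conditional measure.}
Put $\pi(v)=\mu(V=v\,|\,\mc H)$. If $L(u)=L(v)$, then $\tau_{u,v}$ maps $\{V=u\}$ bijectively to $\{V=v\}$ and preserves $x_{<0}$, $L(V)$ and $y$. Hence $\pi(v)/\pi(u)=\rho_{u,v}$ almost everywhere on $\{V=u\}$. By shift invariance and Corollary~\ref{COR:conformal}, almost surely every $v\in\mc C$ satisfies
\[
\frac{\pi(v)}{\pi(V)}=\rho_{pVs,pvs}(S^{i_{-1}}x)=\exp\Delta_{pVs,pvs}(S^{i_{-1}}x).
\]
By \eqref{EQ:additive} and \eqref{EQ:Delta}, this is within a factor $e^C$ of $\sigma(v)/\sigma(V)$. Normalising, we obtain
\begin{equation}\label{EQ:comparison}
e^{-C}\leqslant\frac{\pi(v)}{\pi(\mc C)\,\sigma(v)}\leqslant e^C\qquad\text{for all }v\in\mc C .
\end{equation}
Since $\sigma$ is determined by $\mc H'$ and $\gamma$, we have $\E[-\log\sigma(V)]\geqslant\Ent(V\,|\,\mc H',\gamma)$. On the other hand, $\E[-\log\pi(V)]=\Ent(V\,|\,\mc H)$. Taking $v=V$ in \eqref{EQ:comparison} and using \eqref{EQ:two-sided} gives
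\begin{equation}\label{EQ:large-class}
\E[-\log\pi(\mc C)]\leqslant C .
\end{equation}

\emph{Step 3: the ergodic theorem.}
Let $\mc B_n$ be the set of words that contain a subword $w$ with $|w|\geqslant\ell_n$ and $\mu_w\notin\mc O$. If $x$ is generic for $\mu$, then for every word $z$,
\[
\max_{j\leqslant2\kappa\lambda^n}\bigl|\,|x_{[0,j)}|_z-j\mu[z]\,\bigr|=o(\lambda^n).
\]
As $\ell_n\geqslant\lambda^n/\kappa$, it follows that $V\notin\mc B_n$ for all large $n$. Thus $\E\pi(\mc B_n)=\mu(V\in\mc B_n)\to0$. By Step~1 and \eqref{EQ:comparison},
\[
U_{n,a_0}\{w:\mu_w\notin\mc O\}\leqslant\sigma(\mc B_n)\leqslant e^C\pi(\mc B_n)/\pi(\mc C).
\]
For $M>0$, the event $\pi(\mc C)<e^{-M}$ has probability at most $C/M$ by \eqref{EQ:large-class}. Hence
\[
\E\,U_{n,a_0}\{w:\mu_w\notin\mc O\}\leqslant C/M+e^{C+M}\mu(V\in\mc B_n).
\]
Since $M$ is arbitrary, the left-hand side tends to zero. Finally, the events $\{\omega_i=a\}$ with $0\leqslant i<\ell_n$ are disjoint and imply $a_0=a$. Thus $\hat\mu(a_0=a)\geqslant\ell_nd\,\nu_n[a]\geqslant\nu_n[a]/\kappa^2$, and the claim follows.
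\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{THM:B}]
(1) Let $\mu_1,\dots,\mu_k$ be distinct ergodic equilibrium states, with pairwise disjoint neighbourhoods $\mc O_j$. Let $\nu_n^j$ be the type measure of a level-$n$ lift of $\mu_j$. For each $n$, the sets
\[
\mc A_n^j=\bigl\{a\in\mc A:U_{n,a}\{w:\mu_w\in\mc O_j\}>1/2\bigr\},\qquad1\leqslant j\leqslant k,
\]
are pairwise disjoint. By Proposition~\ref{PROP:concentration}, we have $\nu_n^j(x_0\in\mc A_n^j)\to1$. They are therefore non-empty for large $n$, and $k\leqslant\#\mc A$.

Suppose that $k=\#\mc A$. For large $n$, the sets $\mc A^j_n=\{a_n^j\}$ are singletons that partition $\mc A$, and $\nu_n^j[a_n^j]\to1$. By Proposition~\ref{PROP:concentration},
\begin{equation}\label{EQ:pure}
\mu_w\to\mu_j\quad\text{in probability, when $w$ has law }U_{n,a_n^j}.
\end{equation}
Passing to accumulation points of the type measures shows that $a^\Z\in X$ for every letter $a$. Lemma~\ref{LEM:Z}(1) then gives $\log Z_n(a)\leqslant C_\varphi$ for all $a$ and $n$. Lemma~\ref{LEM:Z}(2), applied to each $\nu_n^j$, now gives $\log Z_n(a)\geqslant-C$ for all $a$ and all large $n$.

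Choose a letter $b$ and a word $t\in\vartheta^{n_0}(b)$ that contains every letter. Let $w$ be the concatenation of independent words with laws $U_{n,t_1},\dots,U_{n,t_{|t|}}$. By \eqref{EQ:additive} and the bounds on $Z_n$, the law of $w$ is at most $C\,U_{n+n_0,b}$. Thus, by \eqref{EQ:pure} at level $n+n_0$, the distance from $\mu_w$ to $\{\mu_1,\dots,\mu_k\}$ tends to zero in probability. By \eqref{EQ:pure} at level $n$, so does its distance to the compact set of convex combinations $\sum_jc_j\mu_j$ with all $c_j\geqslant1/(\kappa^2|t|)$. As $k\geqslant2$, this set contains no ergodic measure, which is a contradiction.

(2) Let $\mu\in\mc E$ be ergodic, with type measures $\nu_n$. Choose letters $b_n$ with $\nu_n[b_n]\geqslant1/\#\mc A$. Proposition~\ref{PROP:concentration} and the bound $\ell_n^+/\ell_n\leqslant\kappa^2$ imply that $\overline\mu_{n,b_n}\to\mu$. By (1), the set $\mc E$ is the convex hull of finitely many such limits. Conversely, the distance from each $\overline\mu_{n,a}$ to the convex set $\mc E$ tends to zero by Lemma~\ref{LEM:accumulation}.

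(3) By (2), the set $\mc E$ is a singleton if and only if the diameters of the convex hulls tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:A}]
Since lifts exist, (2) implies (3), and (3) implies (1) by Proposition~\ref{PROP:sufficient}. Let $\mu\in\mc E$. By Theorem~\ref{THM:B}, it is a finite convex combination of distinct ergodic equilibrium states $\mu_j$ with positive weights. The sets $G_j\subset\mc A^\Z$ of points that are forward generic for $\mu_j$ are disjoint, and they are preserved by $S$ and by all maps $\tau_{u,v}$. Hence the densities $\rho_{u,v}$ for $\mu$ and for $\mu_j$ agree almost everywhere on $G_j$. Any lift of $\mu$, conditioned on $x\in G_j$, is a lift of $\mu_j$. So (2) follows from Corollary~\ref{COR:conformal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:C}]
In case (1), every level-$n_0$ inflation word contains every letter, so we are in case (2). In case (2), there are a letter $a$ and $c>0$ with $\nu[a]\geqslant c$ for all $\nu\in\mc M$. By Proposition~\ref{PROP:concentration}, every ergodic equilibrium state equals $\lim_n\overline\mu_{n,a}$, so there is only one. In case (3), uniqueness follows from Theorem~\ref{THM:B}(1). In all cases, Lemma~\ref{LEM:accumulation} identifies the equilibrium state with $\lim_n\overline\mu_{n,a}$ for every letter $a$.
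\end{proof}

\begin{remark}\label{REM:chain}
Let $\varphi=\varphi_Y$. The Markov matrices $Q_n$ of \cite{GM} are built from the weights $\#\vartheta^n(t)/\#\vartheta^{n+1}(a)$ with $t\in\vartheta(a)$. These weights sum to one only if the sets $\vartheta^n(t)$ are disjoint, so the chain is not defined in general. If this disjointness holds for all $a$ and $n$, then the frequencies $\psi_{n,a}(z)=\sum_wU_{n,a}(w)|w|_z/(\lambda^nL_a)$ satisfy
\[
\psi_{n,a}(z)=\sum_{b\in\mc A}\psi_{m,b}(z)\,(Q_m\cdots Q_{n-1})_{ba}+O(|z|\lambda^{-m}),\qquad m<n,
\]
as one sees by cutting $w$ into level-$m$ inflation words. Ergodicity of the chain in inverse time thus implies the condition in Theorem~\ref{THM:B}(3), without recognisability. We do not claim a finite-state criterion in general.
\end{remark}

\subsection{Examples}
The first example shows that Theorem~\ref{THM:B}(1) is sharp. It uses the mechanism of the final example in \cite{GM}, with one letter for each ergodic measure.

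\begin{example}\label{EX:sharp}
Sharpness is trivial for two letters. For $k\geqslant2$, let $\mc A=\{b_1,\dots,b_k,c\}$ and
\[
\vartheta\colon\quad b_j\mapsto\{b_j^{k+2},\ b_j^kcc\},\qquad c\mapsto\{b_1\cdots b_kcc\}.
\]
This is primitive and of constant length. Take $\varphi=\varphi_X$, so that each $U_{n,a}$ is uniform. Different letters have disjoint sets of images, so an inflation word determines its derivation. Hence $p_n=\#\vartheta^n(b_j)$, which does not depend on $j$, and $q_n=\#\vartheta^n(c)$ satisfy
\[
p_{n+1}=p_n^{k+2}+p_n^kq_n^2,\qquad q_{n+1}=p_n^kq_n^2 .
\]
The ratio $r_n=p_n/q_n$ obeys $r_0=1$ and $r_{n+1}=r_n^2+1$, so $\sum_n1/r_n<\infty$.

A uniformly chosen word of $\vartheta^{n+1}(b_j)$ descends from $b_j^kcc$ with probability $1/r_{n+1}$. The letter frequency vectors $R_{n,a}$ of $\overline\mu_{n,a}$ therefore satisfy
\[
R_{n+1,b_j}=(1-\varepsilon_n)R_{n,b_j}+\varepsilon_nR_{n,c},\qquad\varepsilon_n=\frac2{(k+2)r_{n+1}}.
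\]
Consequently, $R_{n,b_j}-R_{n,b_1}\to s\,(e_{b_j}-e_{b_1})$, where the $e_a$ are unit vectors and $s=\prod_{n\geqslant0}(1-\varepsilon_n)>0$. Along a common subsequence, the measures $\overline\mu_{n,b_j}$ thus converge to $k$ affinely independent measures. These are MMEs by Lemma~\ref{LEM:accumulation}. Hence there are exactly $k=\#\mc A-1$ ergodic MMEs.
\end{example}

Definition~\ref{DEF:uniformity} makes sense for every primitive random substitution, but Theorem~\ref{THM:A} does not extend to that generality.

\begin{example}\label{EX:dyck}
On the alphabet of two opening brackets $\alpha,\beta$ and their closing brackets $\bar\alpha,\bar\beta$, let
\[
\vartheta(a)=\{a,\ a\alpha\bar\alpha,\ a\beta\bar\beta,\ \alpha\bar\alpha a,\ \beta\bar\beta a\}
\]
for each letter $a$. This is primitive and generates the Dyck shift, whose entropy is $\log3$ \cite{Krieger}; compare \cite{GS}. Let $\mc D$ be the set of well-formed bracket words, including the empty word. The generating function of the Catalan numbers gives $\sum_{w\in\mc D}3^{-|w|}=3/2$, with exponentially small tails.

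Let $\mu$ be the invariant measure obtained by concatenating independent blocks $B=\alpha w$ with $w\in\mc D$, each chosen with probability $2\cdot3^{-|B|}$. The blocks begin exactly at the unmatched brackets, so they are determined by the sequence. Inserting or deleting an adjacent matched pair alters one block and multiplies its probability by $3^{-2}$ or $3^2$, respectively. Any two words $u,v\in\vartheta^n(t)$ are related by such moves, so $\rho_{u,v}=3^{|u|-|v|}$ almost everywhere on $[u]$. Thus $\mu$ is a uniformity measure for $\varphi_X=-\log3$. However, Abramov's formula gives $h_\mu=\log3-(\log2)/\E|B|<\log3$.
\end{example}

\end{document}
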